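\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Id{\mathbf{1}}
\def\cx{\mathbb{C}}
\def\rl{\mathbb{R}}
\def\cT{\mathcal{T}}
\def\ad{\mathrm{ad}}
\def\diag{\mathrm{diag}}
\def\tr{\mathrm{tr}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\fz{\mathfrak{z}}

\title[Spherically symmetric Nahm data]{A short proof of the structure theorem for spherically symmetric Nahm data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Charbonneau, Dayaprema, Lang, Nagy, and Yu for spherically symmetric solutions to Nahm's equations. No tensor product is decomposed: each block of a solution is determined by the image of one vector, and the weight of that image decides which blocks can occur.
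\end{abstract}

\maketitle

\section{Background and motivation}

A symmetry helps to solve an equation only after one knows what the symmetric fields look like. For BPS monopoles on $\rl^3$, the spherically symmetric fields have been studied since the explicit solution of Prasad and Sommerfield \cite{PS}. Nahm's transform \cite{Nahm} turns the question into one about matrices. It replaces a monopole by a triple $\cT = (T_1, T_2, T_3)$ of skew-Hermitian matrices that depend on a real variable and obey
\begin{equation}
	\dot{T}_1 = [T_2, T_3], \qquad \dot{T}_2 = [T_3, T_1], \qquad \dot{T}_3 = [T_1, T_2]. \label{eq:Nahm}
\end{equation}

\smallskip

Spherically symmetric solutions to \eqref{eq:Nahm} were considered by Bowman, Corrigan, Goddard, Puaca, and Soper \cite{BCGPS}, and in low rank by Dancer \cite{Dancer}. Their general form is the main result of Charbonneau, Dayaprema, Lang, Nagy, and Yu \cite[Theorem~4.5]{CDLNY}. When the symmetry is generated by a representation of $\so(3)$, their theorem lists all the blocks of $\cT$ between the irreducible summands, in a suitable gauge. Their proof regards $\cT$ as an invariant vector in a triple tensor product, counts the invariants by repeated use of the Clebsch--Gordan theorem, and then gauges away the blocks between isomorphic summands. Lang later showed that a generating representation always exists \cite{Lang-hyperbolic,Lang-fixed}, and found analogues of the theorem for hyperbolic monopoles and instantons \cite{Lang-hyperbolic,Lang-instantons}. In that work too, symmetric data are found in the trivial summands of a tensor product.

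\smallskip

In this paper we prove the structure theorem, stated below as Theorem~\ref{theorem:structure}, without the Clebsch--Gordan theorem. The matrix $T_1 + i T_2$ commutes with the raising operator of the representation. On an irreducible summand it is therefore determined by the image of the lowest weight vector. That image has a known weight, and an irreducible summand has at most one line of any given weight. This one observation shows both that each block is unique up to scale and that most blocks vanish. The blocks that survive can be written down, and the spectral theorem supplies the gauge. The only representation theory we quote is the classification of the representations of $\so(3)$, which is already needed to state the theorem.

\smallskip

The ingredients are classical, and our contribution is the short route from them to the theorem. The statement of Lemma~\ref{lemma:blocks} is a form of the Wigner--Eckart theorem for vector operators \cite{Eckart,Wigner}. Its traditional derivation from commutators rests on Dirac's formula for a double commutator with the Casimir operator; see \cite{CS,Frolov}, and \cite{Cohen} for a short argument within one irreducible representation. We need no such formula. The idea we use in its place, evaluation on an extremal weight vector, is the standard way to bound tensor product multiplicities by weight multiplicities, as in the theorems of Kostant \cite{Kostant} and of Parthasarathy, Ranga Rao, and Varadarajan \cite{PRV}; see \cite[Section~3]{Khare}. None of these results is assumed here.

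\subsection*{Organization of the paper}

Section~\ref{sec:symmetries} contains the definitions and the polynomial model of the irreducible representations. The whole proof is in Section~\ref{sec:spherical}. Appendix~\ref{app:generators}, on which the proof does not depend, recalls why the hypothesis on the generators costs no generality.

\section{Symmetries of Nahm's equations}
\label{sec:symmetries}

Throughout, $i = \sqrt{-1}$, the indices $j, k, l$ run over $\{1, 2, 3\}$, and $\cT$ is a solution to \eqref{eq:Nahm} on an open interval, with values in $\su(n)^{\oplus 3}$. We use the basis of $\so(3)$ with entries $(X_j)_{kl} = -\epsilon_{jkl}$, so that $[X_j, X_k] = \sum_l \epsilon_{jkl} X_l$. A rotation $A \in \SO(3)$ and a gauge transformation $U \in \SU(n)$ act on $\cT$ by
\[
	({}^A \cT)_k \coloneqq \sum_l A_{kl} T_l \qquad \text{and} \qquad ({}_U \cT)_k \coloneqq U T_k U^{-1}.
\]
The following terminology is that of \cite{CDLNY}.

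\begin{definition}
	The solution $\cT$ is \emph{spherically symmetric} if each ${}^A \cT$ equals ${}_U \cT$ for some $U \in \SU(n)$. Constant matrices $Y_1, Y_2, Y_3 \in \su(n)$ are \emph{generators} of the symmetry if
	\begin{equation}
		[Y_j, T_k] = \sum_l \epsilon_{jkl} T_l \qquad \text{for all } j, k. \label{eq:generators}
	\end{equation}
	They \emph{induce a representation} if the linear map $\rho \colon X_j \mapsto Y_j$ preserves brackets.
\end{definition}

Next we recall the representations of $\so(3)$. On $\cx[x, y]$, consider the derivations
\[
	D_1 \coloneqq \frac{x \partial_y + y \partial_x}{2i}, \qquad D_2 \coloneqq \frac{y \partial_x - x \partial_y}{2}, \qquad D_3 \coloneqq \frac{x \partial_x - y \partial_y}{2i}.
\]
They have the same brackets as the $X_j$. They are skew-Hermitian for the inner product in which the monomials $x^r y^s / \sqrt{r! \, s!}$ are orthonormal. Let $V_m$ be the $m$-dimensional space of homogeneous polynomials of degree $m - 1$, and let $D_j^m$ be the restriction of $D_j$ to $V_m$. The classification says that the $V_m$ are irreducible, and that every representation of $\so(3)$ by skew-Hermitian matrices is unitarily equivalent to an orthogonal sum of copies of them; see, for example, \cite[Chapter~4]{Hall}.

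We also need the weight operator and the raising operator,
\[
	H \coloneqq 2 i D_3 = x \partial_x - y \partial_y \qquad \text{and} \qquad E \coloneqq i (D_1 + i D_2) = x \partial_y.
\]
Two facts can be read off from these formulas.
\begin{enumerate}
	\item[(a)] The monomials $x^r y^{m - 1 - r}$, $0 \leqslant r \leqslant m - 1$, form a basis of $V_m$ of eigenvectors of $H$, with the distinct eigenvalues $2r + 1 - m$.
	\item[(b)] The polynomials $E^r y^{m - 1}$, $0 \leqslant r \leqslant m - 1$, span $V_m$.
\end{enumerate}

\section{Spherically symmetric solutions}
\label{sec:spherical}

\subsection{The individual blocks}

We first solve \eqref{eq:generators} between two irreducible summands.

\begin{definition}
	A \emph{vector operator} from $V_q$ to $V_p$ is a triple $S = (S_1, S_2, S_3)$ of linear maps $V_q \to V_p$ such that
	\begin{equation}
		[D_j, S_k] = \sum_l \epsilon_{jkl} S_l \qquad \text{for all } j, k. \label{eq:vector}
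	\end{equation}
	Here $[D_j, S_k]$ stands for $D_j^p S_k - S_k D_j^q$.
\end{definition}

The triple $D^q = (D_1^q, D_2^q, D_3^q)$ is a vector operator from $V_q$ to itself, and it is nonzero if $q \geqslant 2$. For a second example, take the quadratics
\[
	Q_1 \coloneqq y^2 - x^2, \qquad Q_2 \coloneqq i (x^2 + y^2), \qquad Q_3 \coloneqq 2xy,
\]
which satisfy $D_j (Q_k) = \sum_l \epsilon_{jkl} Q_l$. By the Leibniz rule, multiplication by $(Q_1, Q_2, Q_3)$ is a nonzero vector operator from $V_q$ to $V_{q + 2}$. We scale it to unit length and call it $B^q$.

\begin{lemma}
	\label{lemma:blocks}
	Let $S$ be a vector operator from $V_q$ to $V_p$. Then $S$ is a multiple of $D^q$ if $p = q$, a multiple of $B^q$ if $p = q + 2$, and zero if $|p - q| \notin \{0, 2\}$.
\end{lemma}

\begin{proof}
	Let $N \coloneqq S_1 + i S_2$ and $v \coloneqq y^{q - 1}$. By \eqref{eq:vector},
	\[
		[E, N] = i (i S_3 - i S_3) = 0 \qquad \text{and} \qquad [H, N] = 2i (S_2 - i S_1) = 2N.
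	\]
	Suppose that $Nv = 0$. Then $N E^r v = E^r N v = 0$ for all $r$, so $N = 0$ by (b). It follows that $S_3 = -i [D_1, N]$, $S_1 = [D_2, S_3]$, and $S_2 = -[D_1, S_3]$ all vanish. Thus the linear map $S \mapsto Nv$ is injective.

	Since $Hv = (1 - q) v$, we have $H N v = (3 - q) N v$. By (a), $Nv$ is a multiple of the monomial $x^r y^{p - 1 - r}$ with
	\begin{equation}
		2r = p - q + 2, \label{eq:weight}
	\end{equation}
	and $Nv = 0$ if $V_p$ contains no such monomial, as happens when $p = q = 1$. So the vector operators from $V_q$ to $V_p$ form a space of dimension at most one, which is zero when $p = q = 1$. The first two claims follow.

	If $S \neq 0$, then \eqref{eq:weight} shows that $p - q$ is even and $p - q \geqslant -2$. As the $D_j$ are skew-Hermitian, $(S_1^*, S_2^*, S_3^*)$ is a nonzero vector operator from $V_p$ to $V_q$, so also $q - p \geqslant -2$. This proves the third claim.
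\end{proof}

\subsection{The structure theorem}

It remains to assemble the blocks and choose the gauge.

\begin{theorem}[Structure theorem, {\cite[Theorem~4.5]{CDLNY}}]
	\label{theorem:structure}
	Let $\cT$ be a spherically symmetric solution to \eqref{eq:Nahm} whose generators induce a representation $\rho$. Decompose $\rho$ orthogonally into irreducible summands, so that
	\[
		\cx^n = V_{n_1} \oplus \cdots \oplus V_{n_s} \qquad \text{and} \qquad Y_j = \diag (Y_{j, 1}, \ldots, Y_{j, s}), \quad Y_{j, a} \coloneqq D_j^{n_a}.
	\]
	For every $t_0$ in the domain of $\cT$ there is a $U \in \SU(n)$, commuting with $\rho$, for which the blocks $(T_j)_{ab} \colon V_{n_b} \to V_{n_a}$ of $U T_j (t_0) U^{-1}$ satisfy $(T_j)_{ba} = -(T_j)_{ab}^*$ and have the following form, with constants independent of $j$:
	\begin{enumerate}
		\item $(T_j)_{aa} = c_a Y_{j, a}$ with $c_a \in \rl$. In particular, $(T_j)_{aa} \in \su (V_{n_a})$.
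		\item $(T_j)_{ab} = 0$ whenever $a \neq b$ and $|n_a - n_b| \neq 2$.
		\item $(T_j)_{ab} = c_{ab} B_j^{n_b}$ with $c_{ab} \in \cx$ whenever $n_a = n_b + 2$.
	\end{enumerate}
\end{theorem}

\begin{remark}
	In \cite{CDLNY}, $B^q$ is defined up to a phase as an invariant triple of maps $V_q \to V_{q + 2}$ of unit length. Invariance is equation \eqref{eq:vector}, so by Lemma~\ref{lemma:blocks} this is our $B^q$. With that convention the superscript in (3) is $n_b$, although it is printed there as $n_a$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:structure}]
	The $Y_j$ are block diagonal, so \eqref{eq:generators} says precisely that each block of $\cT (t_0)$ is a vector operator.

	If $V_m$ occurs $d_m \geqslant 1$ times, write the sum of its copies as $W_m = \cx^{d_m} \otimes V_m$. By Lemma~\ref{lemma:blocks}, the part of $T_j (t_0)$ that maps $W_m$ to $W_m$ is the Kronecker product $C_m \otimes D_j^m$, for a $d_m \times d_m$ matrix $C_m$ independent of $j$. If $m \geqslant 2$, then $C_m$ is Hermitian, because $C_m \otimes D_j^m$ and $D_j^m \neq 0$ are both skew-Hermitian. If $m = 1$, then $D_j^m = 0$ and we take $C_m = 0$. By the spectral theorem there are $u_m \in \SU (d_m)$ such that $u_m C_m u_m^{-1}$ is real and diagonal. The matrix
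	\[
		U \coloneqq \bigoplus_m u_m \otimes \Id_{V_m} \in \SU(n)
	\]
	commutes with $Y_j = \bigoplus_m \Id_{d_m} \otimes D_j^m$, and conjugation by $U$ replaces $C_m$ with $u_m C_m u_m^{-1}$. This gives (1), and the case $n_a = n_b$ of (2).

	The conjugated triple is still skew-Hermitian and still satisfies \eqref{eq:generators}. Lemma~\ref{lemma:blocks}, applied to its blocks with $n_a \neq n_b$, gives (3) and the rest of (2).
\end{proof}

\begin{remark}
	The use of a gauge that commutes with $\rho$ comes from \cite{CDLNY}, where the blocks between isomorphic summands are removed one pair at a time. With three or more isomorphic summands, clearing one pair may refill another. Diagonalizing $C_m$ clears all the pairs together.
\end{remark}

\appendix

\section{The hypothesis on the generators}
\label{app:generators}

The following result shows that Theorem~\ref{theorem:structure} applies to every spherically symmetric solution. It is a special case of Lang's theorem \cite[Theorem~1.1]{Lang-fixed}. We include Lang's orthogonal complement argument, written for matrices, to keep this form of the theorem self-contained as well.

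\begin{proposition}
	Every spherically symmetric solution $\cT$ has generators that induce a representation.
\end{proposition}

\begin{proof}
	The entries of ${}_U \cT$ are linear combinations of those of $\cT$, so the $\SU(n)$-orbit of $\cT$ lies in a finite-dimensional invariant space of functions. Since $\SU(n)$ is compact, the orbit is an embedded submanifold, and its tangent space at $\cT$ is $\{ [Y, \cT] \mid Y \in \su(n) \}$. By spherical symmetry, the orbit contains the curves $\theta \mapsto {}^{\exp (-\theta X_j)} \cT$. Their velocities at $\theta = 0$ therefore have the form $[Y_j, \cT]$ with $Y_j \in \su(n)$, which is \eqref{eq:generators}.

	Let $\fz \subseteq \su(n)$ consist of the matrices that commute with every $T_k (t)$. Changing $Y_j$ by an element of $\fz$ preserves \eqref{eq:generators}, so we may take each $Y_j$ orthogonal to $\fz$ for the trace form, which is definite on $\su(n)$. If $Z \in \fz$, then \eqref{eq:generators} and the Jacobi identity give $[Y_k, Z] \in \fz$, and hence
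	\[
		\tr ([Y_j, Y_k] Z) = \tr (Y_j [Y_k, Z]) = 0.
	\]
	Thus $R_{jk} \coloneqq [Y_j, Y_k] - \sum_l \epsilon_{jkl} Y_l$ is orthogonal to $\fz$. On the other hand, \eqref{eq:generators} says that for each $t$ the linear map $\tau \colon X_k \mapsto T_k (t)$ satisfies $\ad_{Y_j} \circ \tau = \tau \circ \ad_{X_j}$. The bracket relations of the $X_j$ then give $\ad_{R_{jk}} \circ \tau = 0$. So $R_{jk}$ also lies in $\fz$, and it must vanish.
\end{proof}

\end{document}
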